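# Undecidability of moment problems for convex bodies and log-concave densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vectors formed by finitely many moments of a convex body, or of a log-concave density, in $\mathbb R^d$. For every $d\ge3$ and every sufficiently large order, no algorithm decides whether a polynomial inequality between these moments is valid. The set of moment vectors defines the integers over the real field, so it is neither semialgebraic nor definable in any o-minimal structure.

In sufficiently large fixed dimension, the generalized moment problem is undecidable as well: no algorithm decides whether given integer polynomials all integrate to zero over some convex body, or against some log-concave density. The proofs are reductions from Hilbert's tenth problem.

*Keywords:* undecidability, truncated moment problem, convex bodies, log-concave densities. *MSC:* 03D35, 44A60, 52A40, 60E15.

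## 1. Introduction

The truncated moment problem asks which finite lists of numbers are the moments $\int\xi^\alpha\,d\nu$, $|\alpha|\le N$, of a measure $\nu$ on $\mathbb R^d$. For arbitrary measures, these lists form a semialgebraic set that can be computed from $d$ and $N$. This paper concerns the same problem when $\nu$ must be Lebesgue measure on a convex body or, more generally, must have a log-concave density.

Two cases are understood. Eskenazis, Nayar and Tkocz (2018) solved the problem for symmetric log-concave functions on the line. Kohn, Shapiro and Sturmfels (2018) parametrized the moments of simplicial polytopes of a fixed combinatorial type. As far as we know, the problem of describing the moment vectors of all convex bodies, or of all log-concave densities, has remained open in every dimension above one.

We will see that from dimension three onwards there is no algorithmic or o-minimal description. The valid polynomial inequalities between moments of a fixed, sufficiently large order do not even form a recursively enumerable set. Nor can the moment vectors be described by finitely many conditions built from polynomials, exponentials, logarithms and real quantifiers. In a higher fixed dimension, even the solvability of a system of *linear* equations in the moments is undecidable. These results hold for every class between the polytopes and the log-concave functions, with or without normalization.

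The difficulty is that finitely many polynomial integrals must control the fine structure of a single unknown convex set. We work near a fixed polytope. Certain integrals force its facets to bend only into approximate cylinders, and others force the profiles of adjacent cylinders to agree. Carried round a ring of facets, a profile comes back shifted by an adjustable amount $\delta$, so it is approximately a quadratic function plus a $\delta$-periodic one. One more integral then detects whether $1/\delta$ is close to an integer.

The paper is arranged as follows.

Section 2 states the problems and lists the published results that we use.

Section 3 gives the test for integrality, which concerns convex functions of one variable.

Section 4 contains the geometric construction. It produces a linear expression in the moments that applies this test to several parameters at once, for any convex body close to our polytope.

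Section 5 shows that finitely many moment conditions force a log-concave function to be, with very small error, an average of indicator functions of such bodies.

Section 6 proves the main results, Theorems 10 and 13 and Corollaries 11 and 12. Section 7 discusses related work and the questions that remain open.

## 2. The problems and some initial observations

### 2.1. Terminology

Convex bodies and polytopes are compact and convex, with non-empty interior. A *log-concave function* is an upper semicontinuous $\rho:\mathbb R^d\to[0,\infty)$ such that $\log\rho$ is concave and $0<\int\rho<\infty$. Its moment vector of order $N$ is
$$m_N(\rho)=\Big(\int\xi^\alpha\rho(\xi)\,d\xi\Big)_{|\alpha|\le N}.$$
For a convex body $K$ we put $m_N(K)=m_N(1_K)$.

A class $\mathcal C$ of log-concave functions on $\mathbb R^d$ is *admissible* if it contains a positive multiple of $1_K$ for every polytope $K$. Examples are the indicator functions of convex bodies, the uniform probability densities on convex bodies, and all log-concave probability densities. We write $\mathcal M_N(\mathcal C)=\{m_N(\rho):\rho\in\mathcal C\}$.

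### 2.2. The decision problems

The *validity problem* for $\mathcal C$ asks whether a given integer polynomial is non-negative on $\mathcal M_N(\mathcal C)$. The *generalized moment problem* asks, for given integer polynomials $p_1,\dots,p_j$ on $\mathbb R^d$, whether some $\rho\in\mathcal C$ has $\int p_i\rho=0$ for all $i$.

For arbitrary probability measures with finite moments, both problems are decidable. By the Richter–Tchakaloff theorem, finitely many moments can be matched by a measure with a bounded number of atoms (Schmüdgen, 2017), and then the procedure of Tarski (1951) applies. Our negative results are therefore caused by the convexity requirement.

### 2.3. Results used

- **(F1)** A marginal of a log-concave function agrees almost everywhere with a log-concave function (Prékopa, 1973).
- **(F2)** If log-concave functions converge weakly, as finite measures, to a log-concave function $\rho$, then they converge in $L^1$ and uniformly on compact sets of continuity points of $\rho$ (Schuhmacher, Hüsler and Dümbgen, 2009).
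- **(F3)** A log-concave probability density with mean zero and identity covariance is bounded below on the ball of radius $1/9$ about the origin, by a positive constant depending only on the dimension (Lovász and Vempala, 2007).
- **(F4)** For every recursively enumerable $\mathcal A\subseteq\mathbb N$ there is an integer polynomial $F$ such that $t\in\mathcal A$ iff $F(t,a_2,\dots,a_k)=0$ has an integer solution (Matiyasevich, 1970).

We also use the usual *interior estimate* for a convex function $G$ on a ball of radius $2u$. On the concentric ball of radius $u$, the quantity $\sup|G|+u\operatorname{Lip}(G)$ is at most a dimensional constant times the mean of $|G|$ over the larger ball.

Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\lesssim$, may depend on polytopes, polynomials and exponents already fixed. They never depend on the small parameters or on the unknown body or function. We write $\|u\|$ for the distance from $u\in\mathbb R$ to $\mathbb Z$.

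## 3. Recognizing an integer in a convex function

We store a periodic function inside a convex one by adding a quadratic term. Solovay, Arthan and Harrison (2012) use this device to encode the sine function in a norm.

For $\delta>0$, put
$$Df(z)=f(z+\delta)-f(z)-2\delta z-\delta^2 .$$
Thus $Df=0$ iff $f(z)-z^2$ has period $\delta$. An example is the convex function $f_\delta$ that interpolates $z^2$ linearly between consecutive points of $\delta\mathbb Z$.

Fix positive integers $n<L$ with $n\equiv3\pmod4$, and a polynomial $w\in\mathbb Q[z]$ such that
$$w\equiv z^n \pmod{z^L},\qquad w\equiv(1-z)^n\pmod{(1-z)^L}.\tag{1}$$
Define
$$B(u)=2\,n!\sum_{j\ge1}\frac{\cos2\pi ju}{(2\pi j)^{n+1}},\qquad V(\delta)=2\int_0^1w+4B(0)\delta^{n+1}.$$
Euler's formula for $\zeta(n+1)$ shows that $V\in\mathbb Q[\delta]$.

**Lemma 1.** *Let $0<\kappa\le\delta\le1/10$.*

*(i) Every continuous convex $f$ on $[0,1]$ satisfies*
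$$V(\delta)-\int_0^1w''f\ \ge\ c\,\delta^{n+1}\|1/\delta\|^2-C\Big(\delta^{L+1}+\delta^{-4}\int_\kappa^{1-\delta-\kappa}|Df|+\kappa^{n-1}(1+\sup|f|)\Big).$$

*(ii) If $1/\delta\in\mathbb Z$, then $V(\delta)-\int_0^1w''f_\delta=O(\delta^{L+1})$.*

**Proof:** Extend $w|_{[0,1]}$ by zero to a $C^2$ function on $\mathbb R$, and let $S(z)=\sum_{j\in\mathbb Z}w(z+j\delta)$. For $|u|\ge1$, integration by parts and (1) give
$$\int w(z)e^{-2\pi iuz}\,dz=\frac{n!\,(1+e^{-2\pi iu})}{(2\pi u)^{n+1}}+O(|u|^{-L-1}).$$
By Poisson summation,
$$S(z)=\delta^{-1}\int w+\delta^n\Big(B\big(\tfrac z\delta\big)+B\big(\tfrac{z-1}\delta\big)\Big)+O(\delta^L).$$
The measure $f_\delta''$ has mass $2\delta$ at each point of $\delta\mathbb Z$. Hence $\int w''f_\delta=2\delta S(0)$, which proves (ii).

We have $B(0)-B(u)\ge c\|u\|^2$ and $\|z/\delta\|+\|(z-1)/\delta\|\ge\|1/\delta\|$. Therefore
$$2\delta\max S\le V(\delta)-c\,\delta^{n+1}\|1/\delta\|^2+C\delta^{L+1}.\tag{2}$$

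Choose a smooth $\chi\ge0$ supported in $[\frac12-\delta,\frac12+\delta]$, with $\chi^{(j)}=O(\delta^{-j})$, whose translates by $\delta\mathbb Z$ sum to $1$. The translates of $u=w-\chi S$ sum to $0$. So $\psi(z)=\sum_{j\ge1}u(z+j\delta)$ is supported in $[0,1-\delta]$, and $u(z)=\psi(z-\delta)-\psi(z)$. Since $\psi''$ annihilates affine functions,
$$\int u''f=\int\psi''\,Df .$$
Here $\psi''=O(\delta^{-4})$. Moreover $\psi=-w$ on $[0,\kappa]$ and $\psi(z)=w(z+\delta)$ on $[1-\delta-\kappa,1-\delta]$, so $\psi''=O(\kappa^{n-2})$ on these two intervals. Thus $\int u''f$ is bounded by the error term in (i).

The translates of $\chi''$ also sum to $0$, and $\int\chi''z^2\,dz=2\delta$. The same telescoping, applied to $f-z^2$, gives
$$\int\chi''f=2\delta+O\Big(\delta^{-2}\int_{1/2-\delta}^{1/2}|Df|\Big).$$
Finally, $f''$ is a positive measure, so $\int(\chi S)''f\le(\max S)\int\chi''f$. As $\max S=O(1/\delta)$, part (i) follows from (2). ∎

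## 4. Convex bodies near a polytope

### 4.1. The polytope and its charts

Fix $k\ge1$ and write $\xi=(x,y,z)$. Let $h$ be the concave function on $[0,2k]$ that interpolates the values $h(i)=1+i(2k-i)$ linearly between integers. Put
$$P=\{0\le z\le2k,\ \ |y|\le h(z),\ \ |x|+y\le1+h(z)\}.$$
The part with $i-1\le z\le i$ is the $i$th *storey*. If $h_i$ is the affine function agreeing with $h$ there, the four lateral facets of this storey are given, in cyclic order, by the vanishing of
$$\ell_1=h_i-y,\qquad \ell_2=1+h_i-x-y,\qquad \ell_3=h_i+y,\qquad \ell_4=1+h_i+x-y .$$
These functions for all storeys, together with $z$ and $2k-z$, are the $J=8k+2$ *forms* of $P$, one for each facet. Let $P_u$ be the set where every form is at least $u$. A convex body $K$ is *$u$-close* if $P_u\subseteq K\subseteq P_{-u}$.

The first $k$ storeys and their forms are called *active*. They carry parameters $\delta_1,\dots,\delta_k$. Throughout this section, $\delta_1$ is positive and sufficiently small, and $\delta_1/2\le\delta_i\le2\delta_1$. When discussing storey $i$, we write $\delta$ for $\delta_i$ and measure $z$ from the bottom of the storey.

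To the four lateral edges of an active storey we attach the functions
$$s_{12}=z+\tfrac\delta2\ell_2,\qquad s_{23}=s_{34}=z,\qquad s_{14}=z-\tfrac\delta2\ell_4,$$
and we put $s_{j'j}=s_{jj'}$. Since $\ell_2+\ell_4=2+2\ell_1$,
$$s_{12}-s_{14}=\delta+\delta\ell_1.\tag{3}$$
The *chart $jj'$* is the affine coordinate system $(a,b,s)=(\ell_j,\ell_{j'},s_{jj'})$. Each active storey has eight charts. They have Jacobian $\pm1$, and their coordinate vector fields have coefficients in $\mathbb Z[\delta]$. In a chart, let
$$W=\prod_{\ell\ne a}\ell,\qquad \Omega_u=\{(b,s):\ell(0,b,s)\ge u\text{ for every form }\ell\ne a\}.$$

We need several scales. Put $\varepsilon=\delta_1^Q$, where the integer $Q$ will be fixed in Section 4.5, and let
$$\eta=\varepsilon^{1/(44J)},\qquad \mu=\eta^{3/4},\qquad\lambda=\eta^{1/2},\qquad\tau=\lambda^{1/(2J)},\qquad\sigma=\tau^{1/2}.$$
Fix an integer $M\ge12$ so large that $\sigma^{M/12}\le\varepsilon^6$, a condition on exponents only. Put $\kappa=\varepsilon^{1/(10JM)}$. In the list
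$$\varepsilon,\ \eta,\ \mu,\ \lambda,\ \tau,\ \sigma,\ \kappa,$$
the ratio of each term to the next is a positive power of $\varepsilon$. Our choice of $Q$ will ensure $\kappa\le\delta_i$ for all $i$.

### 4.2. Facets

Let $K$ be $\eta$-close and fix a chart. For $(b,s)\in\Omega_{\lambda/2}$, the points $(\eta,b,s)$ and $(2\eta,b,s)$ lie in $P_\eta$. Hence
$$G(b,s)=\min\{a:(a,b,s)\in K\}$$
is a convex function on $\Omega_{\lambda/2}$ with $|G|\le\eta$. On $\Omega_\lambda$ its Lipschitz constant is $O(\eta/\lambda)$, and so is at most $1$. In integrals over $\Omega_\lambda$, polynomials are evaluated at $(G(b,s),b,s)$ unless we say otherwise. Define
$$Y(K)=-\int_K\partial_a(a^2W^M),\qquad E(K)=-\int_K\partial_a\partial_b^2\big((\mu a+a^2)W^M\big).$$

**Lemma 2.** *Let $K$ be $\eta$-close.*

*(i) If $q$ is $W^j$ times a polynomial of bounded degree and bounded coefficients, then*
$$-\int_K\partial_aq=\int_{\Omega_\lambda}q+O(\lambda^j).$$
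*In particular, $Y(K)=\int_{\Omega_\lambda}G^2W^M+O(\varepsilon^6)$.*

*(ii) $E(K)\ge\int_{\Omega_\lambda}G_b^2W^M-C\lambda^{M-2}$. If $G_b=0$ on $\Omega_\lambda$, then $E(K)=O(\lambda^{M-2})$.*

*(iii) If $E(K)\le\lambda^{3M/4}$, there is a measurable $\varphi:\mathbb R\to[-\eta,\eta]$ such that $G(b,s)=\varphi(s)+O(\varepsilon^6)$ on $\Omega_{\tau/2}$.*

**Proof:** (i) Integrate along the chords of $K$ in the $a$-direction. At an endpoint, the least of the forms lies in $[-\eta,\eta]$. If this form is not $a$, then $W=O(\eta)$. If it is $a$ and $(b,s)\notin\Omega_\lambda$, then $W=O(\lambda)$. The remaining endpoints are on the graph of $G$ over $\Omega_\lambda$.

(ii) Let $q=(\mu a+a^2)W^M$. By (i), $E(K)=\int_{\Omega_\lambda}q_{bb}+O(\lambda^{M-2})$. Along the graph, with $s$ fixed, we have the identity of measures
$$q_{bb}\,db=d(q_b-q_aG_b)+q_{aa}G_b^2\,db+q_a\,dG_b .$$
The first term contributes $O(\lambda^{M-1})$, because $W=O(\lambda)$ over the boundary of $\Omega_\lambda$. On the graph, every factor of $W$ is at least $\lambda/2$. Hence
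$$q_a=W^M\big(\mu+O(\eta)\big)\ge0,\qquad q_{aa}=W^M\big(2+O(\mu/\lambda)\big)\ge W^M .$$
Since $dG_b\ge0$, both assertions follow.

(iii) Over $\Omega_{\tau/4}$ we have $W\gtrsim\tau^J=\lambda^{1/2}$, so $\int_{\Omega_{\tau/4}}G_b^2\lesssim\lambda^{M/4}$. Suppose the values of $G$ at two points $(b,s),(b',s)$ of $\Omega_{\tau/2}$ differ by $u$. Then $u\le2\eta$. Changing $s$ by at most $u/4$ keeps the segment between these points in $\Omega_{\tau/4}$, and keeps the difference at least $u/2$. By the Cauchy–Schwarz inequality, $u^3\lesssim\lambda^{M/4}$, so $u=O(\varepsilon^6)$.

Let $\varphi(s)$ be the value of $G$ at the midpoint of the section of $\Omega_{\tau/2}$ at $s$, and put $\varphi(s)=0$ if that section is empty. ∎

We call $K$ *ruled* if it is $\eta$-close and $E(K)\le\lambda^{3M/4}$ in every chart. The function given by (iii) in chart $jj'$ is then its *profile* $\varphi_{jj'}$.

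### 4.3. Edges

Consider one of the charts $12$, $23$, $34$, $14$ of an active storey. Put $\beta(s)=2\delta s+\delta^2$ for chart $14$, and $\beta=0$ for the others. Define
$$q=(a-b-\varepsilon\beta(s))^2\prod_{\ell\ne a,b}\ell^M,\qquad X(K)=\int_K\partial_a\partial_bq .$$
Let $\tilde q$ be obtained from $q$ by replacing each factor $\ell^M$ by $\max(\ell,0)^M$. It is a non-negative $C^2$ function.

The next lemma shows that $X$ measures the disagreement between two adjacent profiles. We have no control over how much of $K$ is cut away next to the edge, but such cutting only increases $X$.

**Lemma 3.** *Let $K$ be ruled. If $\varphi$ and $\varphi^*$ are its profiles in the charts $(a,b,s)$ and $(b,a,s)$, then*
$$X(K)\ge\int\tilde q(\varphi(s),\varphi^*(s),s)\,ds-C\varepsilon^6 .$$

**Proof:** Let
$$K^*=\{a\ge\varphi(s),\ \ b\ge\varphi^*(s),\ \ \ell\ge0\text{ for all }\ell\ne a,b\}.$$
Integrating $\partial_a\partial_b\tilde q$ over a quadrant for each $s$ gives
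$$\int_{K^*}\partial_a\partial_bq=\int\tilde q(\varphi(s),\varphi^*(s),s)\,ds.\tag{4}$$
Both $K$ and $K^*$ lie between $P_\eta$ and $P_{-\eta}$. We examine their symmetric difference.

Where some form other than $a,b$ is at most $\sigma$, the integrand is $O(\sigma^{M-2})=O(\varepsilon^6)$. So consider points at which all those forms exceed $\sigma$. At such points, $-\eta\le\min(a,b)\le\eta$.

If $b\ge\tau$, then $(b,s)\in\Omega_\tau$. Membership of $K$ means $a\ge G(b,s)$, while membership of $K^*$ means $a\ge\varphi(s)$. This part of the symmetric difference therefore has volume $O(\varepsilon^6)$. The case $a\ge\tau$ is the same.

There remains the corner $a,b<\tau$. Here the section of $\Omega_\tau$ at $s$ contains $[\tau,3\tau]$. If $(a,b,s)\in K$, join this point to $(G(3\tau,s),3\tau,s)$. Where the segment has second coordinate $2\tau$, its first coordinate is at least $G(2\tau,s)$. Hence $a\ge\varphi(s)-C\varepsilon^6$, and likewise $b\ge\varphi^*(s)-C\varepsilon^6$. So $K\setminus K^*$ has volume $O(\varepsilon^6)$ in the corner. Also, throughout the corner,
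$$\partial_a\partial_bq=\big(-2+O(\tau/\sigma)\big)\prod_{\ell\ne a,b}\ell^M\le0 .$$
Removing the points of $K^*\setminus K$ there can only increase the integral. ∎

### 4.4. Going round a storey

Summing over the relevant charts of all active storeys, define
$$\mathcal N(K)=\varepsilon^{-3/2}\sum Y(K)+\varepsilon^{-3}\sum X(K)+\varepsilon^{-4}\lambda^{-3M/4}\sum E(K),\qquad \mathcal Y(K)=\sum\int_{\Omega_\lambda}G^2W^M .$$
Note that $\mathcal N(K)$ is the integral of a polynomial over $K$.

**Lemma 4.** *Let $K$ be $\eta$-close. Then $\mathcal N(K)\ge\varepsilon^{-3/2}\mathcal Y(K)-C\varepsilon^2$.*

*If $\mathcal N(K)\le1$, then $K$ is ruled, and for each active storey there is a continuous convex $f$ on $[0,1]$ such that*
$$\sup|f|\lesssim\varepsilon^{-1},\qquad \varphi_{32}=\varepsilon f+O(\varepsilon^6)\ \text{ on }[\kappa,1-\kappa],\qquad\int_\kappa^{1-\delta-\kappa}|Df|\lesssim\varepsilon^{1/4}.$$

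**Proof:** By Lemma 2, each $E$ contributes at least $-C\varepsilon^2$ to $\mathcal N$. If $K$ is not ruled, some $E$ contributes more than $\varepsilon^{-4}$, while the $X$ terms contribute $O(\varepsilon^{-3})$. In that case $\mathcal N\ge\varepsilon^{-3/2}\mathcal Y+2$. If $K$ is ruled, Lemmas 2 and 3 give
$$\mathcal N\ge\varepsilon^{-3/2}\mathcal Y+\varepsilon^{-3}\sum\int\tilde q(\varphi,\varphi^*,s)\,ds-C\varepsilon^2.\tag{5}$$
This proves the first assertion. Now assume $\mathcal N\le1$, so that $K$ is ruled and (5) holds.

On the edge $a=b=0$ we have $s=z$, and every other form is positive for $0<s<1$. Those forms are therefore $\gtrsim\kappa$ for $\kappa\le s\le1-\kappa$. Since $\kappa^{JM}=\varepsilon^{1/10}$, (5) gives
$$\|\varphi-\varphi^*-\varepsilon\beta\|_{L^2[\kappa,1-\kappa]}\lesssim\varepsilon^{5/4}.\tag{6}$$

Next compare the two charts belonging to one facet, with graph functions $G$ and $G'$. Let $p$ be the midpoint of a segment joining its two lateral edges at heights in $[\kappa,1-\kappa]$. On a disc of radius $c\kappa$ about $p$, we have $W\gtrsim\kappa^J$. By (5), $G$ and $G'$ have $L^2$ norms $O(\varepsilon^{7/10})$ on this disc. By the interior estimate, their values and Lipschitz constants on a concentric smaller disc are $O(\kappa^{-2}\varepsilon^{7/10})=O(\varepsilon^{5/8})$.

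The boundary point over $p$ in the first chart lies over a point $p'$ in the second, where $|p-p'|\lesssim|G(p)|$ and $G'(p')=G(p)$. Therefore
$$|G(p)-G'(p)|\lesssim\varepsilon^{5/4}.\tag{7}$$

On the facets $2$, $3$ and $4$, the two $s$-coordinates agree. On facet $1$ they differ by $\delta$, by (3). Applying (6) and (7) alternately, we obtain
$$\begin{aligned}\varphi_{32}(z+\delta)&\approx\varphi_{23}(z+\delta)\approx\varphi_{21}(z+\delta)\approx\varphi_{12}(z+\delta)\approx\varphi_{14}(z),\\ \varphi_{14}(z)-\varepsilon(2\delta z+\delta^2)&\approx\varphi_{41}(z)\approx\varphi_{43}(z)\approx\varphi_{34}(z)\approx\varphi_{32}(z).\end{aligned}$$
Each error is $O(\varepsilon^{5/4})$ in $L^1[\kappa,1-\delta-\kappa]$.

In chart $32$, the point $(1,z)$ belongs to $\Omega_\tau$ for $\kappa\le z\le1-\kappa$. Put $f(z)=G(1,z)/\varepsilon$ on this interval, and extend $f$ to $[0,1]$ by its one-sided tangent lines. This function has the stated properties. ∎

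We now construct bodies for which $\mathcal N$ is small. Fix $C_0$. For each inactive form $\ell$, choose $v_\ell$ with $|v_\ell|\le C_0\varepsilon$. The *model* $K_{\delta,v}$ is defined by $\ell\ge v_\ell$ for the inactive forms and, in each active storey, by
$$\ell_1\ge\varepsilon f_\delta(s_{12}),\qquad \ell_j\ge\varepsilon f_\delta(z)\quad(j=2,3,4).$$
The functions $f_\delta$ are convex, non-negative and piecewise affine. On bounded sets they are bounded and Lipschitz, uniformly in $\delta$. So the model is an $O(\varepsilon)$-close polytope. Constants in statements about models may depend on $C_0$.

**Lemma 5.** *A model has $\mathcal N=O(\varepsilon^{1/2})$. In each active storey, $\varphi_{32}=\varepsilon f_\delta+O(\varepsilon^2)$ on $[\kappa,1-\kappa]$.*

**Proof:** In any chart, the inequality belonging to $a$ reads $a\ge\varepsilon f_\delta(s+s_0+\gamma a)$, with $|\gamma|\le\delta$. Here $s_0=\delta$ in chart $14$, and $s_0=0$ in the others. On the bounded region concerned, this is equivalent to $a\ge\varphi(s)$, where $\varphi(s)=\varepsilon f_\delta(s+s_0)+O(\varepsilon^2)$.

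Thus $G(b,s)=\varphi(s)$ on $\Omega_\lambda$. Lemma 2 gives $Y=O(\varepsilon^2)$ and $E=O(\lambda^{M-2})$.

Since $Df_\delta=0$, at each edge we have $\varphi-\varphi^*-\varepsilon\beta=O(\varepsilon^2)$. Form the set $K^*$ in (4) with these functions. It differs from the model only where a form other than $a,b$ is $O(\varepsilon)$. Hence $X=O(\varepsilon^4)$. ∎

### 4.5. A test for several integers

**Theorem 6.** *For every positive integer $R$, the integer $Q$ can be chosen even and at least $R$ so that the following holds. There is an expression*
$$\Lambda_\delta(K)=p_0+\int_Kp(\xi)\,d\xi,$$
*where $p_0$ and the coefficients of the polynomial $p$ lie in $\mathbb Q[\delta_1^{\pm1},\dots,\delta_k^{\pm1}]$, such that for sufficiently small $\delta_1$:*

*(i) every $\eta$-close $K$ satisfies $\Lambda_\delta(K)\ge c\sum_i\|1/\delta_i\|^2-C\delta_1^R$;*

*(ii) if all $1/\delta_i$ are integers, then $\Lambda_\delta(K_{\delta,v})=O(\delta_1^R)$.*

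**Proof:** In chart $32$ of each active storey, let
$$\omega(z)=\int W(0,b,z)^{2M}\,db,$$
integrated across the facet. The limits of integration are affine in $z$, so $\omega$ is a non-zero polynomial with rational coefficients.

Choose $n\equiv3\pmod4$ with $n\ge2+\deg\omega+30JM$ for every active storey, and put $L=n+R$. Let $\omega_1$ be $\omega$ with all its factors $z$ and $1-z$ removed. By the Chinese remainder theorem, some $w\in\mathbb Q[z]$ satisfies (1) and is divisible by $\omega_1^3$. Then $g=w''/\omega$ is a polynomial, and $g=O(\varepsilon^3)$ within distance $\kappa$ of $0$ and $1$. Put
$$T(K)=-\int_K\partial_a\big(aW^{2M}g(z)\big).$$
By Lemma 2(i), $T(K)=\int_{\Omega_\lambda}GW^{2M}g+O(\varepsilon^6)$. In particular,
$$|T(K)|\lesssim\mathcal Y(K)^{1/2}+\varepsilon^6.\tag{8}$$

Suppose $\mathcal N(K)\le1$. Replacing $W(G,b,z)$ by $W(0,b,z)$ in the last integral changes it by $O(\mathcal Y)=O(\varepsilon^{3/2})$. Heights outside $[\kappa,1-\kappa]$ contribute $O(\varepsilon^3)$, and points outside $\Omega_\tau$ contribute $O(\varepsilon^6)$. Elsewhere $G=\varepsilon f+O(\varepsilon^6)$, with $f$ as in Lemma 4. The same discarded regions contribute $O(\varepsilon^3)$ to the integral over the facet with $\varepsilon f$ in place of $G$. Hence
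$$T(K)/\varepsilon=\int_0^1w''f+O(\varepsilon^{1/2}).\tag{9}$$

Write $V_i,T_i$ for the functions $V,T$ of storey $i$, and define
$$\Lambda_\delta(K)=\sum_{i=1}^k\delta_i^{-n-1}\big(V_i(\delta_i)-T_i(K)/\varepsilon\big)+\varepsilon^{-1/3}\mathcal N(K).$$
Choose an even $Q\ge12(n+5+R)$ such that all the fractional powers of $\varepsilon$ in this expression, including $\mu$ and $\lambda^{3M/4}$, are integer powers of $\delta_1$. Then $\Lambda_\delta$ has the required form, and $\kappa\le\delta_i$.

If $\mathcal N(K)\le1$, part (i) follows from (9) and Lemmas 1(i) and 4, since $\delta_1^{-n-5}\varepsilon^{1/4}\le\delta_1^R$.

If $\mathcal N(K)>1$, then $\mathcal Y\le2\varepsilon^{3/2}\mathcal N$. By (8), the sum over $i$ has absolute value
$$O\big(\delta_1^{-n-1}\varepsilon^{-1/4}\mathcal N^{1/2}\big)\le\tfrac12\varepsilon^{-1/3}\mathcal N .$$
So $\Lambda_\delta(K)\ge\frac12\varepsilon^{-1/3}$, and (i) holds again.

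For a model, Lemma 5 and (9) give $T_i/\varepsilon=\int_0^1w''f_{\delta_i}+O(\varepsilon^{1/2})$ and $\varepsilon^{-1/3}\mathcal N=O(\varepsilon^{1/6})$. Part (ii) now follows from Lemma 1(ii). ∎

## 5. Log-concave functions near a polytope

Let $H$ be the product of all the forms of $P$. Writing $\Delta$ for the Laplacian, put
$$\mathcal P_r=\{\Delta H^r,\ H^r,\ xH^r,\ yH^r,\ zH^r\}.$$
Each of these polynomials is divisible by $H^{r-2}$.

**Lemma 7.** *For every sufficiently large integer $r$, every log-concave $\rho$ sufficiently close to $1_P$ in $L^1$ satisfies*
$$I_r(\rho):=\int_PH^r|\rho-1|\ \lesssim\ \sum_{p\in\mathcal P_r}\Big|\int_Pp\,(\rho-1)\Big|.$$
*Moreover $\rho\le1+CI_r(\rho)$ on $P_{-1}$.*

**Proof:** By (F2), $\rho$ is uniformly close to $1$ on a fixed ball inside $P$. The interior estimate gives $|\log\rho|\lesssim I_r(\rho)$ on a smaller ball. Concavity extends the upper bound to $P_{-1}$, proving the last assertion.

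For the first assertion, let $\ell_*$ be the minimum of the forms and let $o$ be an interior point of $P$. Inside $P$,
$$\Delta H^r=H^r\Big(r^2\Big|\sum_\ell\frac{\nabla\ell}\ell\Big|^2-r\sum_\ell\frac{|\nabla\ell|^2}{\ell^2}\Big),\qquad(o-\xi)\cdot\sum_\ell\frac{\nabla\ell}\ell\ge\frac c{\ell_*}-J .$$
For large $r$, therefore,
$$\Delta H^r\ge cH^r/\ell_*^2\quad\text{in a collar of }\partial P\text{ inside }P.\tag{10}$$

Suppose the assertion fails. Then there are $\rho_j\to1_P$ in $L^1$, with $s_j=I_r(\rho_j)>0$, such that $g_j=(\rho_j-1)/s_j$ satisfies $\int_Pp\,g_j\to0$ for all $p\in\mathcal P_r$. By (F2), the concave functions $(\log\rho_j)/s_j$ equal $(1+o(1))g_j$ on compact subsets of the interior, so they are locally bounded in $L^1$. After passing to a subsequence, they and the $g_j$ converge locally uniformly to a concave function $g$. Also $g_j\le C$ on $P$, by the assertion already proved.

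These facts and (10) show that $\int_P|g_j\Delta H^r|$ is bounded. By (10) again, the integral of $H^r|g_j|$ over $P\cap\{\ell_*\le u\}$ is $O(u^2)$ for small $u$. So $H^rg_j\to H^rg$ in $L^1(P)$. Consequently $\int_PH^r|g|=1$, and $g$ is orthogonal to all affine functions for the weight $H^r$. Fatou's lemma, applied to $(C-g_j)\Delta H^r$ in the collar, gives $\int_Pg\,\Delta H^r\ge0$.

For small $u>0$, let $\bar g$ be the infimum of the supporting affine functions of $g$ at points of $P_u$. It is finite and concave on $\mathbb R^3$, is at least $g$, and equals $g$ on $P_u$. Since $H^r1_P$ is $C^2$,
$$0\le\int_P\bar g\,\Delta H^r=\int_PH^r\Delta\bar g\le\int_{\operatorname{int}P_u}H^r\Delta g\le0 .$$
Thus $g$ is harmonic and concave, hence affine. Orthogonality gives $g=0$, a contradiction. ∎

**Lemma 8.** *There is $N_1$ such that the following holds for all sufficiently small $\varepsilon>0$. If $\rho$ is log-concave and $|\int\xi^\alpha(\rho-1_P)|\le\varepsilon^{1/2}$ for $|\alpha|\le N_1$, then*
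$$\|\rho-1_P\|_{L^1}\le\varepsilon^{1/7},\qquad \rho(\xi)\lesssim\exp\big(-c\,\varepsilon^{-1/21}\operatorname{dist}(\xi,P)\big).$$

**Proof:** First suppose only that $\|\rho-1_P\|_{L^1}\le\nu$, with $\nu>0$ small. If $\rho(\xi)<3/4$, then $\rho<3/4$ on an open half-space with $\xi$ on its boundary. Hence $\rho\ge3/4$ on $P_u$ for $u=C\nu^{1/3}$.

The convex set $\{\rho\ge1/2\}$ contains a fixed ball. If it meets $\partial P_{-u}$, it also contains a ball of radius $cu$ outside $P$. This is impossible when $C$ is large. Along each ray from $o$, then, $\rho$ falls from at least $3/4$ to less than $1/2$ within distance $O(u)$ of $\partial P$. It is bounded on $P_{-1}$ by Lemma 7. Log-concavity gives
$$\rho(\xi)\lesssim\exp\big(-c\,\nu^{-1/3}\operatorname{dist}(\xi,P)\big).\tag{11}$$

It remains to prove that $\nu=\|\rho-1_P\|_{L^1}$ is at most $\varepsilon^{1/7}$. The measure $1_P\,d\xi$ is determined by its moments. By the method of moments and (F2), we can make $\nu$ smaller than any prescribed constant by taking $N_1$ large and $\varepsilon$ small. We also take $N_1$ larger than the degrees of the test polynomials below.

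Suppose $\nu>\varepsilon^{1/7}$, so that $\varepsilon^{1/2}<\nu^{7/2}$. Apply Lemma 7 with a fixed $r\ge14$. By (11), the integral of $p\rho$ outside $P$ is $O(\nu^4)$ for $p\in\mathcal P_r$. Hence $\rho\le1+O(\nu^{7/2})$ on $P$. Comparing total masses, we find that $\rho$ has mass at least $\nu/3$ outside $P$. By (11), there is a point $\xi_0$ with
$$c\nu\le\operatorname{dist}(\xi_0,P)\le\nu^{1/4},\qquad\rho(\xi_0)\ge c\nu .$$
Choose a form $\ell$ with $\ell(\xi_0)\le-v$, where $v$ is a small constant multiple of $\nu$.

Let $q=\ell\,(H/\ell)^{12}$. By (11), the integral of $q\rho$ over $\{\ell\ge0\}\setminus P$ is $O(\nu^4)$. The moment hypothesis therefore gives
$$\int_Pq\max(1-\rho,0)+\int_{\{\ell<0\}}|q|\rho\lesssim\nu^{7/2}.\tag{12}$$
Consider the slab on which $v/4\le\ell\le v/2$ and all other forms exceed a small fixed positive constant. Its volume is $\gtrsim\nu$. If $\rho\le1/2$ on half of it, the first term in (12) is $\gtrsim\nu^2$.

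Otherwise, take the midpoints between $\xi_0$ and the points of the slab where $\rho>1/2$. They form a set of volume $\gtrsim\nu$, on which $\ell\le-v/4$, $|q|\gtrsim\nu$ and $\rho\gtrsim\nu^{1/2}$. The second term in (12) is then $\gtrsim\nu^{5/2}$. Both cases are impossible for small $\nu$. ∎

**Theorem 9.** *Given positive integers $A$ and $N_0$, there are an even $r>44(A+1)$ and an integer $N\ge\max(N_0,rJ+1)$ with the following property. Let $\varepsilon$ be sufficiently small, and let $\rho$ be log-concave with*
$$\Big|\int\xi^\alpha(\rho-1_P)\Big|\le\varepsilon^{1/2}\quad(|\alpha|\le N),\qquad\Big|\int p\,(\rho-1_P)\Big|\le\varepsilon^{r/2}\quad(p\in\mathcal P_r).$$
*Then $m_{N_0}(\rho)$ is within $O(\varepsilon^A)$ of an average of moment vectors of $\eta$-close convex bodies, where $\eta=\varepsilon^{1/(44J)}$.*

**Proof:** Take $r$ large enough for Lemma 7, and take $N\ge N_1$. By Lemma 8, the integral of $p\rho$ outside $P$ is $O(\varepsilon^{(r-2)/21})$ for $p\in\mathcal P_r$. Lemma 7 gives $I_r(\rho)\lesssim\varepsilon^{r/22}$, and so $\rho\le1+\varepsilon^A$ on $P_{-1}$.

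If $\rho<1-\varepsilon^A$ at a point of $P_\eta$, the same holds on a half-ball of radius $c\eta$ there. This would give $I_r(\rho)\gtrsim\varepsilon^A\eta^{Jr+3}$, which is impossible since $r/44>A+1$. By Lemma 8, outside $P_{-\eta}$ we have $\rho<\varepsilon^A$, and this region contributes $O(\varepsilon^A)$ to $m_{N_0}(\rho)$.

Thus the bodies $K_u=\{\rho\ge u\}$ are $\eta$-close for $\varepsilon^A\le u\le1-\varepsilon^A$. On $P_{-\eta}$, the average of their indicator functions differs from $\rho$ by $O(\varepsilon^A)$. ∎

## 6. Undecidability

### 6.1. Polynomial inequalities

**Theorem 10.** *Let $\mathcal A\subseteq\mathbb N$ be recursively enumerable. There are $N$ and an integer polynomial $\Phi(m,t)$ such that, for every $t\in\mathbb N$:*

*(i) if $t\notin\mathcal A$, then $\Phi(m_N(\rho),t)\ge0$ for every log-concave $\rho$ on $\mathbb R^3$;*

*(ii) if $t\in\mathcal A$, there is a polytope $K\subset\mathbb R^3$ with $\Phi(u\,m_N(K),t)<0$ for all $u>0$.*

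**Proof:** Take $F(t,a_2,\dots,a_k)$ from (F4), and construct $P$ for this $k$. Apply Theorem 6 with $R=2\deg F+3$. Choose $A$ such that all coefficients of $\Lambda_\delta$ are $O(\varepsilon^{1-A})$. Apply Theorem 9 with this $A$ and with $N_0\ge\deg p$, obtaining $r$ and $N$.

*The polynomial.* Regard $m$ as a linear functional $q\mapsto m[q]$ on polynomials of degree at most $N$. Normalize it by putting
$$\tilde m=\frac{\int_PH^r}{m[H^r]}\,m,\qquad e[q]=\tilde m[q]-\int_Pq .$$
If $m=m_N(\rho)$, then $\tilde m$ is the moment vector of a positive multiple of $\rho$, because $r$ is even.

Choose distinct inactive forms $\ell^{(0)},\dots,\ell^{(k)}$ and put $W_i=H/\ell^{(i)}$. We read the parameters from $m$ by the formulas
$$\delta_i=\big(e[W_i]/e[W_0]\big)^2,\qquad n_i=1/\delta_i\quad(1\le i\le k),\qquad\varepsilon=\delta_1^Q .$$
For a large fixed integer $T_0$, consider the following finite list of rational functions:

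- (a) $T_0\delta_1$, and $2(n_i-n_1)\delta_1$ for $2\le i\le k$;
- (b) $\varepsilon^{-1/2}e[\xi^\alpha]$ for $|\alpha|\le N$, and $\varepsilon^{-r/2}e[q]$ for $q\in\mathcal P_r$;
- (c) $\delta_1^{1-R}(p_0+\tilde m[p])$;
- (d) $t\delta_1$ and $2F(t,n_2-n_1,\dots,n_k-n_1)$.

Let $\Psi$ be the sum of their squares, minus $1$. Multiply $\Psi$ by sufficiently high even powers of $m[H^r]$ and of the linear functions $m[H^r]e[W_i]$, and by a suitable positive integer. We obtain an integer polynomial $\Phi$ that vanishes whenever one of those linear functions vanishes, and otherwise has the sign of $\Psi$. Its sign is unchanged by positive scaling of $m$.

*Proof of (i).* Suppose $\Phi(m_N(\rho),t)<0$. Then every function in the list is defined and has absolute value less than $1$. By (a), the parameters satisfy the assumptions of Section 4, provided $T_0$ is large. By (b), Theorem 9 applies to the normalized function. So $p_0+\tilde m[p]$ is within $O(\varepsilon)$ of an average of values $\Lambda_\delta(K)$ with $K$ $\eta$-close.

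Theorem 6(i) and (c) now give $\sum_i\|n_i\|^2\lesssim\delta_1^{R-1}$. Hence
$$\|n_i\|\lesssim\delta_1^{\deg F+1}\qquad(1\le i\le k).\tag{13}$$
The arguments of $F$ in (d) are $O(1/\delta_1)$. Rounding each $n_i$ to a nearest integer therefore changes its value by $O(\delta_1)$, which is less than $1/2$ when $T_0$ is large. The new value is an integer of absolute value less than $1$. So it is zero, and $t\in\mathcal A$. None of the requirements on $T_0$ depends on $t$.

*Proof of (ii).* Suppose $F(t,a_2,\dots,a_k)=0$ with integers $a_i$. Take a large integer $n_1$, and set $n_i=n_1+a_i$ for $i\ge2$, $\delta_i=1/n_i$ and $\varepsilon=\delta_1^Q$. Consider models $K=K_{\delta,v}$ in which $\ell^{(i)}$ has offset $v_i$ and all other inactive offsets are zero.

The symmetric difference of $K$ and $P$ has volume $O(\varepsilon)$, and $H=O(\varepsilon)$ on it. For $m=m_N(K)$, the normalizing factor is therefore $1+O(\varepsilon^r)$, and
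$$e[\xi^\alpha]=O(\varepsilon),\qquad e[q]=O(\varepsilon^{r-2})\quad(q\in\mathcal P_r).$$
Near every facet except its own, $W_i$ is $O(\varepsilon)$ on the symmetric difference. Hence
$$e[W_i]=-c_iv_i+O(\varepsilon^2),$$
where $c_i>0$ depends only on $P$.

Take $C_0=2/\min_ic_i$. The Poincaré–Miranda theorem on the box $|v_i|\le C_0\varepsilon$ gives offsets for which $e[W_0]=\varepsilon$ and $e[W_i]=\varepsilon\delta_i^{1/2}$ for $i\ge1$. The parameters read from $m$ are then exactly those used to build $K$. By Theorem 6(ii), $p_0+\tilde m[p]=O(\delta_1^R)$.

Every function in (a)–(d) thus tends to $0$ as $n_1\to\infty$. For large $n_1$, we have $\Phi(m,t)<0$. ∎

From now on, fix a many-one complete recursively enumerable set $\mathcal A$ and the corresponding $N$ and $\Phi$. The constants in their construction are chosen only once, so it does not matter that some were obtained by compactness.

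**Corollary 11.** *Let $d\ge3$ and let $\mathcal C$ be an admissible class on $\mathbb R^d$. The set of integer polynomials that are non-negative on $\mathcal M_N(\mathcal C)$ is not recursively enumerable, and so the validity problem is undecidable. For the class of convex bodies, this set is $\Pi^0_1$-complete.*

**Proof:** Apply $\Phi$ to the moments in the first three coordinates. If $t\notin\mathcal A$, the inequality $\Phi(\cdot,t)\ge0$ is valid, by (F1). If $t\in\mathcal A$, it fails for every positive multiple of the indicator of $K\times[0,1]^{d-3}$, with $K$ as in Theorem 10. This reduces the complement of $\mathcal A$ to validity.

An inequality that fails for a convex body also fails for a polytope with rational vertices. The moments of such polytopes are computable rational numbers, so failure is recursively enumerable. ∎

**Corollary 12.** *Under the same hypotheses, $\mathbb Z$ is definable in $(\mathbb R,+,\cdot,\mathcal M_N(\mathcal C))$. In particular, $\mathcal M_N(\mathcal C)$ is not definable in any o-minimal expansion of the real field. The same holds for its closure.*

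**Proof:** Let $U$ be the set of values of $n_1$ at those moment vectors for which all the functions in (a)–(c) are defined and have absolute value less than $1$. This set is definable. The proof of Theorem 10(ii), with all $a_i=0$ and with (d) omitted, shows that $U$ contains every large integer. By (13), $\|u\|\to0$ as $u\to\infty$ in $U$. Thus $x\in\mathbb Z$ iff
$$\forall\gamma>0\ \ \exists u,u'\in U\quad u>1/\gamma\ \wedge\ u'>1/\gamma\ \wedge\ |u-u'-x|<\gamma .$$
The conditions defining $U$ are open, so by continuity the argument also applies to the closure. ∎

Both corollaries remain true for every order above $N$, since the extra moments can be ignored.

### 6.2. The generalized moment problem

**Theorem 13.** *There are $d_0$ and $N'$ such that, for every $d\ge d_0$ and every admissible class $\mathcal C$ on $\mathbb R^d$, the generalized moment problem for $\mathcal C$ is undecidable, even for polynomials of degree at most $N'$.*

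**Proof:** Use coordinates $(\xi,\zeta,u)$, where $\xi\in\mathbb R^3$, $\zeta=(\zeta_\alpha)_{|\alpha|\le N}$ and $u\in\mathbb R$. Let $d_0$ be their number. Put
$$\Gamma_t(\zeta,u)=1+u^2\Phi(\zeta,t).$$
There is a positive integer $C_1$ such that
$$\Gamma(\mathbb EZ)^2\le C_1\,\mathbb E\,\Gamma(Z)^2\tag{14}$$
for every random vector $Z$ with a log-concave density on $\mathbb R^{d_0-3}$ and every polynomial $\Gamma$ of degree at most $2+\deg\Phi$. Indeed, an affine change of variables reduces this to the case in (F3), where it follows from equivalence of norms on a finite-dimensional space of polynomials.

Associate with $t$ the polynomials
$$\zeta_\alpha-\xi^\alpha\quad(|\alpha|\le N),\qquad 2C_1\Gamma_t^2-1 .$$
Suppose they all integrate to zero against a log-concave function, which we normalize to a probability density. Let $(\bar\zeta,\bar u)$ be the mean of $(\zeta,u)$. Then $\bar\zeta$ is the moment vector of the $\xi$-marginal, which is log-concave by (F1). By (14), $|\Gamma_t(\bar\zeta,\bar u)|<1$. Hence $\Phi(\bar\zeta,t)<0$ and $t\in\mathcal A$.

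Conversely, let $t\in\mathcal A$ and take $K$ from Theorem 10. Put $\bar\zeta=m_N(K)/\operatorname{vol}K$ and choose $\bar u$ with $\Gamma_t(\bar\zeta,\bar u)=0$. Over the product of $K$ with any cube centred at $(\bar\zeta,\bar u)$, each $\zeta_\alpha-\xi^\alpha$ integrates to zero.

The mean of $\Gamma_t^2$ over the cube tends to $0$ as the cube shrinks. It tends to infinity as the cube grows, because $\Gamma_t$ is not constant. For some size it therefore equals $1/(2C_1)$. The resulting product, multiplied by $[0,1]^{d-d_0}$, is a polytope satisfying all the conditions. ∎

## 7. Related work and concluding remarks

The classical moment problem is treated by Schmüdgen (2017). Henrion, Naldi and Safey El Din (2023) study algorithms and certificates for its truncated form on compact semialgebraic sets. For convex sets, much of the literature concerns recovering a body whose existence is assumed: see Gravin, Lasserre, Pasechnik and Robins (2011) for polytopes, and Kousholt and Schulte (2016) for uniqueness and stability among general convex bodies.

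The closest positive results on which moment vectors occur are those mentioned in the introduction. Eskenazis, Nayar and Tkocz (2018), refining work of Fradelizi and Guédon (2006), represent the moment vectors of symmetric log-concave functions on the line by piecewise log-affine functions with boundedly many pieces. Kohn, Shapiro and Sturmfels (2018) study the varieties of moments of polytopes of a fixed type. Corollary 12 excludes an o-minimal parametrization of either kind for all convex bodies, or all log-concave functions, in dimension three. In particular, no bound on the number of vertices suffices to realize the moment vectors of order $N$ of all three-dimensional polytopes.

Reducing Hilbert's tenth problem to inequalities whose extremal cases single out integers is the method of Hatami and Norine (2011) for graph densities. It was developed further by Blekherman, Raymond and Wei (2022) and by Acevedo, Blekherman, Debus and Riener (2023). The rounding argument in Theorem 10 is of the kind used by Richardson (1968).

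Two recent preprints treat neighbouring problems. *The Heine–Shephard problem* (arXiv:2612.47584) proves that recognizing the volume polynomials of tuples of convex bodies is undecidable. Its data are the mixed volumes of several bodies, whereas ours are polynomial integrals over one. *$\Sigma^0_1$-completeness of the truncated $\mathbb Z^d$-moment problem* (arXiv:2612.27057) concerns measures on a lattice, where the integers are present from the outset.

Three questions remain open.

1. We do not treat $d=2$. Our construction needs an edge along which a whole profile can pass from one facet to another.
2. Theorem 13 prescribes linear combinations of moments and leaves other moments free. We have not determined whether membership of a single, fully specified rational vector in $\mathcal M_N(\mathcal C)$ is decidable.
3. We have not estimated $N$ or $d_0$. It would be interesting to know the first order at which the moment inequalities of three-dimensional convex bodies become undecidable.
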